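\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\Area}{Area}

\title[The Alternative for Doubly Degenerate Manifolds]{A Short Proof of the Minimal Surface Alternative for Doubly Degenerate Hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskunuzer, Huang, Lowe and Vargas Pallete proved that if some doubly degenerate hyperbolic $3$-manifold with bounded geometry has no minimal surface isotopic to the fiber, then another such manifold is foliated by closed minimal surfaces.

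We give a shorter proof, in which two points serve as the barrier. If the harmonic maps of nearly least energy miss a point far out in each end, we minimize energy between these two points and obtain a minimal surface. Otherwise they cover an end, and their limits are the leaves of the foliation. The argument needs no real analyticity, no mean convex barriers, and no continuation of local foliations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Result}

An incompressible surface in a closed hyperbolic $3$-manifold can be deformed to one of least area. Schoen and Yau \cite{SY79} and Sacks and Uhlenbeck \cite{SU82} proved this using harmonic maps, and Freedman, Hass and Scott \cite{FHS83} showed that the minimizers intersect as little as topology allows. In infinite volume, a minimizing sequence can drift out of a degenerate end. Coskunuzer \cite{Cos21} nevertheless found closed minimal surfaces in most infinite volume hyperbolic $3$-manifolds. Geometrically infinite products were among the cases left open, and they are the subject of the leading result of Coskunuzer, Huang, Lowe and Vargas Pallete \cite[Theorem 1.2]{CHLV25}. In this paper, we give a simpler proof of that result.

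\textbf{In what follows, $S$ is a closed orientable surface of genus at least two, and hyperbolic manifolds are complete.} A hyperbolic manifold $\M\cong S\times\R$ is \textit{doubly degenerate} when neither end is geometrically finite. It has \textit{bounded geometry} when its injectivity radius is bounded away from zero. We write $\Lambda_S$ for the set of those with both properties.

\begin{thm}[Alternative for Doubly Degenerate Manifolds]\label{thm:main}
At least one of the following holds.
\begin{itemize}
\item Every $\M\in\Lambda_S$ contains a closed embedded minimal surface isotopic to $S$.
\item Some $\M_0\in\Lambda_S$ has a smooth foliation $\{S_t\}_{t\in\R}$ by closed minimal surfaces isotopic to $S$.
\end{itemize}
\end{thm}

The proof in \cite{CHLV25} begins with an energy minimizing sequence of harmonic maps into $\M$, and obtains from it a least area surface in a geometric limit of $\M$. The real analytic implicit function theorem and the maximum principle then show that this surface has a neighborhood with either a minimal foliation or a mean convex one. A minimal foliation is continued to the whole limit by work of Anderson \cite{And83}. A mean convex neighborhood is carried back to $\M$, where the theorem of Meeks, Simon and Yau \cite{MSY82} applies. Farre and Vargas Pallete \cite[Section 5]{FV22} had used such barriers earlier for asymptotically periodic ends.

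We keep from \cite{CHLV25} the idea of following harmonic maps of nearly least energy into a geometric limit. The difference is that we consider all of these maps at once, and ask which points they pass through. A point that they all miss is already a barrier, since a continuous family of such maps cannot cross it. Two such points, one in each end, trap a local minimum of the energy. If there is no such pair, the maps cover an end, and a geometric limit has a least area surface through \emph{every} point. These surfaces are disjoint, so they form the foliation.

The use of gaps between minimizers as barriers is familiar from Aubry--Mather theory and its extension by Moser and Bangert \cite{Mat93,Mos86,Ban89}. We borrow that idea, although we need no result from the theory.

\subsubsection*{Organization of the paper}
Section \ref{sec:background} states the three standard results on which the proof rests. Section \ref{sec:compactness} proves a compactness lemma for harmonic maps. Section \ref{sec:alternative} contains the two-point barrier argument and the proof of Theorem \ref{thm:main}. Section \ref{sec:remarks} compares the two proofs and recalls what remains open.

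\section{Background}\label{sec:background}

In this section, we fix notation and state the results we quote. We identify each $\M\in\Lambda_S$ with $S\times\R$ and denote its metric by $g$ or $g_\M$. All maps are smooth.

\subsection{Geometric Limits}

We say that $(\M,p_n)$ \textit{converges geometrically} to $(\N,p)$ if there are open sets $U_n$ exhausting $\N$ and embeddings $\Phi_n:U_n\to\M$ such that $\Phi_n(p)=p_n$ and $\Phi_n^*g_\M\to g_\N$ smoothly on compact sets. For each $R$, we then have $B_R(p_n)\subset\Phi_n(B_{R+1}(p))$ once $n$ is large. We will also use the \textit{trivial limit}, in which $\N=\M$, $p_n=p$ and $\Phi_n=\mathrm{id}$.

The following consequence of the work of Thurston, Bonahon and Canary is proved in \cite[Section 3]{Bir09}. See also \cite[Lemma 6.2]{BS11}.

\begin{lem}\label{lem:limit}
Let $\M\in\Lambda_S$ and $p_n\in\M$. A subsequence of $(\M,p_n)$ converges geometrically to some $(\N,p)$ with $\N\in\Lambda_S$.
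\end{lem}

\subsection{Harmonic Maps}

For a Riemannian metric $\sigma$ on $S$ and a map $f:S\to\M$, the \textit{energy} satisfies
\begin{equation}\label{eq:energy}
E(\sigma,f):=\frac12\int_S|df|_\sigma^2\,dA_\sigma\ \geq\ \Area(f).
\end{equation}
Equality holds exactly when $f^*g=\frac12|df|^2_\sigma\,\sigma$. In that case we call $f$ \textit{conformal}, even if $df$ has zeros. The map $f$ is \textit{harmonic} if it is a critical point of $E(\sigma,\cdot)$. Energy and harmonicity depend only on the conformal class of $\sigma$, and a conformal harmonic immersion is minimal.

\begin{lem}\label{lem:harmonic}
Let $\M\in\Lambda_S$, and fix a homotopy class of homotopy equivalences $S\to\M$. For each metric $\sigma$, the class contains a unique harmonic map $f_\sigma$, and this map minimizes $E(\sigma,\cdot)$ in the class. If $\sigma_t$ is a smooth path of metrics, then $f_{\sigma_t}\to f_{\sigma_0}$ uniformly as $t\to0$.
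\end{lem}

See \cite{Don87,Cor88} for existence, \cite{Har67} for uniqueness and minimality, and \cite{EL81,Sle20} for the dependence on the metric.

\subsection{Least Area Surfaces}

A \textit{fiber} of $\M$ is the image of an embedding $S\to\M$ which is a homotopy equivalence. Every fiber is isotopic to $S\times\{0\}$ \cite{Wal68}. Put
\[
a(\M)=\inf\{\Area(h)\mid h:S\to\M\text{ is a homotopy equivalence}\}.
\]
Every homotopy equivalence of $S$ is homotopic to a diffeomorphism, so the infimum is the same over any one homotopy class. A \textit{least area fiber} is a fiber of area $a(\M)$. It is a stable minimal surface.

\begin{lem}\label{lem:FHS}
Let $\M\in\Lambda_S$.
\begin{enumerate}
\item A conformal harmonic homotopy equivalence $S\to\M$ which minimizes area in its homotopy class is an embedding.
\item Two least area fibers of $\M$ are equal or disjoint.
\end{enumerate}
\end{lem}

The map in (1) has no branch points by \cite{Oss70,Gul73,Gul75}; see also \cite{SY79}. Embeddedness and (2) are proved in \cite[Sections 2 and 6]{FHS83}. The compact versions of these theorems suffice. Indeed, the surfaces remain least area if we restrict to a large $S\times[-T,T]$ and enlarge the metric near the boundary to make it a product there.

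\section{Compactness for Harmonic Surfaces}\label{sec:compactness}

In this section, we show that harmonic maps of bounded energy pass to geometric limits, and that those of nearly least energy become embeddings there.

\begin{defn}[Harmonic surfaces]
A \textit{harmonic surface} in $\M$ is a pair $(\sigma,f)$, where $\sigma$ is a metric on $S$ and $f:(S,\sigma)\to\M$ is a harmonic homotopy equivalence. It \textit{passes through} the points of $f(S)$.
\end{defn}

No homotopy class is prescribed. We may therefore \textit{reparametrize} a harmonic surface by any diffeomorphism of $S$, without changing its image or its energy.

\begin{lem}\label{lem:inf}
The infimum of the energies of the harmonic surfaces in $\M$ is $a(\M)$.
\end{lem}

\begin{proof}
It is at least $a(\M)$ by \eqref{eq:energy}. Conversely, let $h:S\to\M$ be a homotopy equivalence. Fix a metric $\tau$ on $S$, and let $\sigma=h^*g+\eta\tau$ with $\eta>0$. Then $|dh|_\sigma^2\leq2$, so the harmonic map homotopic to $h$ satisfies
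\[
E(\sigma,f_\sigma)\leq E(\sigma,h)\leq\Area(S,\sigma).
\]
The right side tends to $\Area(h)$ as $\eta\to0$.
\end{proof}

The first part of the next lemma is the classical compactness argument of \cite{SY79,SU82}; compare \cite{GW07}. The second part is a version of the first step in the proof of \cite{CHLV25}.

\begin{lem}\label{lem:compact}
Let $\M,\N\in\Lambda_S$, and suppose that $(\M,p_n)$ converges geometrically to $(\N,p)$. Let $x_n\to x$ in $\N$, and let $(\sigma_n,f_n)$ be harmonic surfaces in $\M$ through $\Phi_n(x_n)$ whose energies converge to $b<\infty$.
\begin{enumerate}
\item After passing to a subsequence and reparametrizing, $\Phi_n^{-1}\circ f_n$ converges smoothly to a map $f$, where $(\sigma,f)$ is a harmonic surface in $\N$ through $x$ of energy $b$.
\item If $b=a(\M)$, then $f$ is an embedding onto a least area fiber of $\N$.
\end{enumerate}
\end{lem}

\begin{proof}
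(1) By uniformization, we may take each $\sigma_n$ to be hyperbolic. Let $\epsilon>0$ be a lower bound for the injectivity radius of $\M$. By the collar lemma, a simple closed $\sigma_n$-geodesic of length $\ell$ has a neighborhood conformal to $(\R/\Z)\times[0,m(\ell)]$, where $m(\ell)\to\infty$ as $\ell\to0$. The map $f_n$ sends each circle of this cylinder to an essential loop, which has length at least $2\epsilon$. The Cauchy--Schwarz inequality gives
\[
E(\sigma_n,f_n)\geq2\epsilon^2m(\ell).
\]
Hence the systoles of the $\sigma_n$ are bounded below. By Mumford's compactness theorem \cite{Mum71}, after passing to a subsequence and reparametrizing, $\sigma_n$ converges smoothly to a metric $\sigma$.

The domain has curvature $-1$ and the target has negative curvature, so the Bochner formula gives $\Delta|df_n|^2\geq-2|df_n|^2$. By the mean value inequality, $\sup|df_n|^2\leq C\,E(\sigma_n,f_n)$, where $C$ is independent of $n$ because $\sigma_n\to\sigma$. Thus $f_n(S)$ lies in a ball of fixed radius about $p_n$. For large $n$, the maps $\Phi_n^{-1}\circ f_n$ are therefore defined, are uniformly Lipschitz, and take values in a fixed compact set. They are harmonic for the smoothly converging metrics $\sigma_n$ and $\Phi_n^*g_\M$. By elliptic estimates, a subsequence converges smoothly to a harmonic map $f:(S,\sigma)\to\N$. This map has energy $b$ and its image contains $x$.

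For large $n$, the map $\Phi_n\circ f$ is uniformly close to $f_n$, hence homotopic to it. Any null-homotopy in $\N$ lies in $U_n$ for large $n$. So a loop killed by $f$ is killed by $f_n$, and is trivial. Thus $f_*:\pi_1(S)\to\pi_1(\N)\cong\pi_1(S)$ is injective. It is also surjective, since a proper subgroup of $\pi_1(S)$ is free or is a surface group of larger genus. As $S$ and $\N$ are aspherical, $f$ is a homotopy equivalence.

(2) Let $h:S\to\N$ be homotopic to $f$. For large $n$, the homotopy lies in $U_n$, so $\Phi_n\circ h$ is homotopic to $f_n$. Therefore
\[
\Area(h)=\lim_{n\to\infty}\Area(\Phi_n\circ h)\geq a(\M)=E(\sigma,f)\geq\Area(f).
\]
This shows that $f$ minimizes area in its homotopy class. Taking $h=f$ gives equality in \eqref{eq:energy}, so $f$ is conformal. Now apply Lemma \ref{lem:FHS}(1).
\end{proof}

\section{Alternative for Doubly Degenerate Manifolds}\label{sec:alternative}

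In this section, we first give the barrier argument, which is the main point of the paper. We then check that least area fibers which cover a manifold form a smooth foliation, and deduce the theorem.

\subsection{Two Points as a Barrier}

\begin{lem}\label{lem:barrier}
Let $\M\in\Lambda_S$ and $c>a(\M)$. At least one of the following holds.
\begin{enumerate}
\item There is a conformal harmonic surface in $\M$ of energy less than $c$.
\item The harmonic surfaces of energy less than $c$ cover a neighborhood of one of the ends of $\M$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:inf}, there is a harmonic surface $(\tau,h)$ of energy less than $c$. Choose $T$ with $h(S)\subset S\times(-T,T)$. Suppose that (2) fails. Then there are points
\[
q_-\in S\times(-\infty,-T),\qquad q_+\in S\times(T,\infty)
\]
through which no harmonic surface of energy less than $c$ passes. Join them by a compact arc $\gamma$.

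Call a map $S\to\M$ \textit{separating} if it misses $q_\pm$ and has nonzero mod $2$ intersection number with $\gamma$. This property is invariant under reparametrization and under homotopy in $\M\setminus\{q_\pm\}$. The map $h$ is separating, since it is homotopic within $S\times(-T,T)$ to a map of degree $\pm1$ onto $S\times\{0\}$. So the infimum $b$ of the energies of separating harmonic surfaces is less than $c$.

We claim that $b$ is attained. Every member of a minimizing sequence $(\sigma_n,f_n)$ meets the compact set $\gamma$. By Lemma \ref{lem:compact}(1) for the trivial limit, we may assume that $f_n\to f$, where $(\sigma,f)$ is a harmonic surface in $\M$ of energy $b$. Since $b<c$, the map $f$ misses $q_\pm$. Every map uniformly close to $f$ is then homotopic to $f$ in $\M\setminus\{q_\pm\}$. This applies to $f_n$ for large $n$. Hence $f$ is separating, and so is every map uniformly close to it.

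Now let $\sigma_t$ be any smooth path of metrics with $\sigma_0=\sigma$, and let $f_{\sigma_t}$ be the harmonic maps homotopic to $f$. For small $|t|$ they are close to $f$ by Lemma \ref{lem:harmonic}, hence separating. Therefore
\begin{equation}\label{eq:min}
E(\sigma_t,f)\geq E(\sigma_t,f_{\sigma_t})\geq b=E(\sigma,f).
\end{equation}
Taking $\sigma_t=\sigma+tk$ for a symmetric $2$-tensor $k$, we obtain
\[
0=\frac{d}{dt}\Big|_{t=0}E(\sigma+tk,f)
=-\frac12\int_S\Big\langle k,\ f^*g-\tfrac12|df|_\sigma^2\,\sigma\Big\rangle_\sigma\,dA_\sigma .
\]
As $k$ is arbitrary, $f$ is conformal, and (1) holds.
\end{proof}

\subsection{Foliations by Least Area Fibers}

In the next lemma the leaves are given, and only their regularity is at issue. For this we use the usual reduction to the first eigenfunction of the Jacobi operator, which also appears in \cite[Lemma 4.1]{CHLV25}.

\begin{lem}\label{lem:foliation}
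If every point of $\N\in\Lambda_S$ lies on a least area fiber, then these fibers form a smooth foliation $\{S_t\}_{t\in\R}$ of $\N$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:FHS}(2), each point lies on exactly one least area fiber. Let $\Sigma$ be the one through $x$, let $\nu$ be its unit normal, and let $\Sigma_s$ be the one through $\exp_x(s\nu)$. With its induced metric, each $\Sigma_s$ is a harmonic surface of energy $a(\N)$. By Lemma \ref{lem:compact} for the trivial limit of $\N$, every sequence $\Sigma_{s_n}$ with $s_n\to0$ has a subsequence converging smoothly, as embeddings, to a least area fiber through $x$. That fiber must be $\Sigma$. So for small $|s|$, the surface $\Sigma_s$ is the normal graph of a function $u_s$ on $\Sigma$, with $u_s(x)=s$ and $u_s\to0$ smoothly as $s\to0$.

Let $H(u)$ be the mean curvature of the normal graph of $u$. With the appropriate sign, its linearization at $0$ is the Jacobi operator $L=-\Delta-|A|^2+2$, which is nonnegative by stability. The first eigenvalue of $L$ is simple, with an eigenfunction $\phi>0$ that we normalize by $\phi(x)=1$. Thus $L$ is invertible on $\phi^\perp$. Let $P$ be the $L^2$ projection onto $\phi^\perp$, and define
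\[
G(u)=\big(PH(u),\,u(x)\big)\in\big(C^{0,\alpha}(\Sigma)\cap\phi^\perp\big)\times\R
\]
for small $u\in C^{2,\alpha}(\Sigma)$. For $v\perp\phi$ and $r\in\R$, we have $DG_0(v+r\phi)=(Lv,v(x)+r)$. So $DG_0$ is an isomorphism, and $G$ is a diffeomorphism near $0$.

Since $G(u_s)=(0,s)$, the function $u_s$ depends smoothly on $s$, and $\partial_su_s|_{s=0}=\phi>0$. By elliptic regularity, $u_s(y)$ is smooth in $(y,s)$. Hence, for small $\delta$, the map $(y,s)\mapsto\exp_y(u_s(y)\nu)$ is a diffeomorphism from $\Sigma\times(-\delta,\delta)$ onto a neighborhood of $\Sigma$, and it takes slices to least area fibers.

These charts make $\N$ a smooth bundle over a connected $1$-manifold, with the least area fibers as its fibers. The base is $\R$ because $\N$ is not compact.
\end{proof}

\subsection{Proof of the Alternative}

We prove a more precise statement about each individual manifold.

\begin{thm}\label{thm:precise}
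Let $\M\in\Lambda_S$. At least one of the following holds.
\begin{enumerate}
\item For every $c>a(\M)$, there is a minimal fiber in $\M$ of area less than $c$.
\item Some geometric limit $\N\in\Lambda_S$ of $\M$ is smoothly foliated by least area fibers.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:barrier} with $c_n=a(\M)+1/n$. One of its two conclusions holds for infinitely many $n$, and we restrict to those $n$.

\smallskip
\noindent\textit{Case 1: there are conformal harmonic surfaces $(\sigma_n,f_n)$ of energy less than $c_n$.}
Choose $p_n\in f_n(S)$, and pass to a geometric limit $(\N,p)$ by Lemma \ref{lem:limit}. The energies tend to $a(\M)$. By Lemma \ref{lem:compact} with $x_n=p$, we may assume that $\Phi_n^{-1}\circ f_n$ converges smoothly to an embedding. Embeddings of a closed surface form a $C^1$-open set, so $f_n$ is an embedding for large $n$. Since $f_n$ is conformal and harmonic, its image is a minimal fiber of area less than $c_n$. This gives (1).

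\smallskip
\noindent\textit{Case 2: the harmonic surfaces of energy less than $c_n$ cover a neighborhood of an end.}
As $\M$ is complete, this neighborhood contains a ball $B_n(p_n)$ of radius $n$. Pass to a geometric limit $(\N,p)$ of $(\M,p_n)$ by Lemma \ref{lem:limit}, and let $x\in\N$ be arbitrary. For large $n$, the point $\Phi_n(x)$ lies in $B_n(p_n)$, so a harmonic surface of energy less than $c_n$ passes through it. Lemma \ref{lem:compact} with $x_n=x$ gives a least area fiber of $\N$ through $x$. The subsequence used in this last step depends on $x$, but $\N$ does not. Thus every point of $\N$ lies on a least area fiber, and Lemma \ref{lem:foliation} gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fibers are closed, embedded and isotopic to $S$. So if the first statement fails, some $\M\in\Lambda_S$ has no minimal fiber. Then Theorem \ref{thm:precise}(2) holds for $\M$, and we take $\M_0=\N$.
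\end{proof}

\begin{rem}[Stability and number]
The minimal fibers produced by Lemma \ref{lem:barrier} in Case 1 are stable. Indeed, let $h_t$ be a variation of such an embedding $f$, and take $\sigma_t=h_t^*g$. As in \eqref{eq:min},
\[
\Area(h_t)=E(\sigma_t,h_t)\geq E(\sigma_t,f_{\sigma_t})\geq b=\Area(f)
\]
for small $|t|$. Also, if $\M$ has no least area fiber, then conclusion (1) yields infinitely many minimal fibers, since their areas exceed $a(\M)$ and tend to it.
\end{rem}

\section{Final Remarks}\label{sec:remarks}

\subsection{Comparison of the Two Proofs}

Both proofs rely on geometric limits, the basic theory of harmonic maps, and the embeddedness of least area maps. They differ as follows.

\begin{itemize}
\item \textbf{The minimal surface.} Here it is the minimizer of Lemma \ref{lem:barrier}. We construct no mean convex region and do not use \cite{MSY82}.
\item \textbf{The foliation.} Here every leaf comes from Lemma \ref{lem:compact}. The classical disjointness of least area surfaces takes the place of analyticity and of the continuation argument from \cite{And83}. The smooth inverse function theorem is used only to check that the leaves vary smoothly.
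\item \textbf{Markings.} Energy, image and separation are invariant under reparametrization. Mumford's theorem therefore suffices, and there is no need to track mapping classes or filling curves in Teichm\"uller space.
\end{itemize}

\subsection{Open Questions}

Our argument does not decide whether a manifold in $\Lambda_S$ can be foliated by closed minimal surfaces. This is a form of the Hass--Thurston problem discussed in \cite[Section 7]{CHLV25}. By Theorem \ref{thm:precise}, excluding foliations by \emph{least area} fibers would be enough to give a minimal fiber in every $\M\in\Lambda_S$.

The case of unbounded geometry, also raised in \cite{CHLV25}, is not covered either. The lower bound on the injectivity radius is needed both in Lemma \ref{lem:limit} and in the collar estimate of Lemma \ref{lem:compact}.

\end{document}
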